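\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\co}{\colon}
\newcommand{\iso}{\cong}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\yon}{\mathrm{y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Env}{\mathrm{Env}}
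\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\SMon}{\mathrm{SMon}}
\newcommand{\Opd}{\mathrm{OpdBim}_{\V}}
\newcommand{\CatSym}{\mathrm{CatSym}_{\V}}
\newcommand{\Bim}{\mathrm{Bim}}

\title{On exponentials of operads and Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gambino and Joyal that enriched
many-sorted operads and their bimodules form a cartesian closed bicategory.
The exponential $C^B$ is given explicitly, as the Hadamard product of $C$ with
the opposite of the monoidal envelope of $B$, and its universal property is
deduced from that of Day convolution.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Operads and bimodules}
Let $\V$ be a complete and cocomplete symmetric monoidal closed category, for
example a locally presentable one. Our operads are symmetric, many-sorted and
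enriched in $\V$. A $(B,A)$-bimodule is a symmetric sequence on which the
operad $B$ acts on the left and the operad $A$ on the right. Bimodules are
composed by the relative composition product~\cite{Fresse,Rezk}, and they are
the morphisms of a bicategory $\Opd$ whose objects are operads. Gambino and
Joyal introduced this bicategory and proved, for locally presentable $\V$, that
it is cartesian closed~\cite[Theorem~5.4.6]{GJ}.

Their proof has three stages. They first enrich the main theorem
of~\cite{FGHW}, showing that the bicategory $\CatSym$ of categorical symmetric
sequences is cartesian closed. They then show that cartesian closure passes
from a tame bicategory to its bicategory of bimodules. Finally, they use the
theory of Eilenberg--Moore objects in tame bicategories to identify
$\Bim(\CatSym)$ with $\Opd$ \cite[Theorems~3.4.2, 5.1.2 and~5.4.5]{GJ}.

The work closest to ours is that of Anel, Fiore and Gambino. Following a
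suggestion of Joyal, they embed operads and bimodules into the 2-category of
symmetric 2-rigs, and identify the image with an Eilenberg--Moore completion of
the free 2-rigs~\cite{AFG1}. For $\V=\mathrm{Set}$, they characterize the
coexponentiable 2-rigs by means of dualizability and
pseudomonadicity~\cite{AFG2}. One must still show that a coexponential of
operadic 2-rigs is operadic, and for this \cite[Proposition~5.3]{AFG2} appeals
to the description as a completion and to \cite[Theorem~5.1.2]{GJ}.

\subsection*{Main result}
We prove the theorem by writing the exponential down
(Theorem~\ref{thm:main}). Let $\Env(B)$ be the monoidal envelope, or PROP, of
$B$. A sort of $C^B$ is a pair $(\bar y,z)$, where $\bar y$ is a list of sorts
of $B$ and $z$ is a sort of $C$, and
\begin{equation}\label{equ:exp}\tag{$\ast$}
C^B\bigl[(\bar y_1,z_1),\dots,(\bar y_n,z_n);(\bar y,z)\bigr]
=\Env(B)[\bar y,\bar y_1\oplus\dots\oplus\bar y_n]\otimes C[z_1,\dots,z_n;z]\,,
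\end{equation}
where $\oplus$ is concatenation. Write $\Mod(A)$ for the symmetric monoidal
$\V$-category of right $A$-modules and $A\sqcap B$ for the disjoint union of
two operads. The proof consists of three observations.
\begin{enumerate}[(i)]
\item A morphism $A\to C$ in $\Opd$ is a $C$-algebra in $\Mod(A)$.
\item $\Mod(A\sqcap B)$ is equivalent to $[\Env(B)^\op,\Mod(A)]$, equipped with
Day convolution.
\item A $C$-algebra in $[\Env(B)^\op,\R]$ is a $C^B$-algebra in $\R$.
\end{enumerate}
Since \eqref{equ:exp} is visibly an operad, we never have to recognize an
object of a larger bicategory as one. We use neither the three stages above nor
the characterization of coexponentiable 2-rigs, and the cartesian closure of
$\CatSym$ becomes a corollary. The external ingredients are basic enriched
category theory~\cite{Kelly} and the theorem of Day, Im and Kelly on
convolution.

Much of the material has precedents. Observation (i) is
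\cite[Proposition~9.1.2]{Fresse} in the single-sorted case; see also~\cite{KM}.
The statements of Section~\ref{sec:mod} are known: they amount to the embedding
theorem of~\cite{AFG1}, for which we give a short direct argument
(see~\cite{Zetto} for related $\infty$-categorical results). For
$\V=\mathrm{Set}$, observation (iii) is the known description of convolution as
an exponential of multicategories; see~\cite{Pisani} and
\cite[Section~2.2.6]{Lurie}. When $C$ is the commutative operad it goes back to
Day~\cite{DayThesis}. An operad whose algebras are the bimodules over two
single-sorted topological operads is presented by generators and relations in
\cite[Section~2.1.1]{DFT}. Exponentials $C^B$ in which $C$ has only unary
operations are treated in~\cite{AFG2}. What is new here, as far as we know, is
the identification of \eqref{equ:exp} with the exponential for all $B$ and $C$,
and the resulting proof of cartesian closure.

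\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:bac} fixes the definitions. Section~\ref{sec:mod} establishes
(i) and the universal property of $\Mod(A)$. Section~\ref{sec:cc} establishes
(ii) and (iii) and deduces the theorem.

\smallskip
\noindent\emph{Note for expert readers.}
Those who know~\cite{AFG1} need only the notation of the first two sections and
can go straight to Section~\ref{sec:cc}.

\section{Background}\label{sec:bac}

In this section we say what has to be proved, state the facts about convolution
that we use, and recall the definition of $\Opd$.

\subsection{Cartesian closed bicategories}\label{sec:ccb}
We use the definitions of \cite[Section~1.1]{GJ}. An object $\top$ of a
bicategory $\E$ is \emph{terminal} if each $\E[A,\top]$ is equivalent to the
terminal category. Morphisms $\pi_1\co A\sqcap B\to A$ and
$\pi_2\co A\sqcap B\to B$ form a \emph{product} if
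$F\mapsto(\pi_1\circ F,\pi_2\circ F)$ is an equivalence
$\E[C,A\sqcap B]\to\E[C,A]\times\E[C,B]$ for all $C$. For $F\co A\to D$, we
write $F\sqcap B\co A\sqcap B\to D\sqcap B$ for the morphism corresponding to
$(F\circ\pi_1,\pi_2)$. A morphism $\ev\co D\sqcap B\to C$ exhibits $D$ as an
\emph{exponential} $C^B$ if, for all $A$, the functor
\begin{equation}\label{equ:ccb}
\E[A,D]\to\E[A\sqcap B,C]\,,\qquad F\mapsto\ev\circ(F\sqcap B)
\end{equation}
is an equivalence. A bicategory with a terminal object, products and
exponentials is \emph{cartesian closed}. These conditions depend only on the
hom-categories and on the composition functors up to natural isomorphism. We
shall therefore have no bicategorical coherence conditions to check.

\subsection{Rigs and convolution}
Let $\SMon$ be the 2-category of (possibly large) symmetric monoidal
$\V$-categories, strong symmetric monoidal $\V$-functors and monoidal
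$\V$-natural transformations. A \emph{rig} is a cocomplete symmetric monoidal
$\V$-category $(\R,\otimes,e)$ whose tensor product is cocontinuous in each
variable. A \emph{homomorphism} of rigs is a cocontinuous morphism of $\SMon$.
With monoidal transformations as 2-cells, these form a 2-category $\Rig$. We
write $v\cdot r$ for the copower of $r\in\R$ by $v\in\V$.

Let $(\M,\oplus,0)$ be a small symmetric strict monoidal $\V$-category and $\R$
a rig. We put $P(\M,\R)\defeq[\M^\op,\R]$ and $P(\M)\defeq P(\M,\V)$. The
\emph{convolution} of $T_1,\dots,T_n\in P(\M,\R)$, for $n\geq0$, is
\begin{equation}\label{equ:conv}
T_1*\dots*T_n\defeq\int^{m_1,\dots,m_n}
\M[-,m_1\oplus\dots\oplus m_n]\cdot(T_1m_1\otimes\dots\otimes T_nm_n)\,.
\end{equation}

\begin{theorem}[Day~\cite{Day}, Im and Kelly~\cite{IK}]\label{thm:day}
Convolution makes $P(\M,\R)$ a rig. The Yoneda embedding $\yon\co\M\to P(\M)$
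is strong symmetric monoidal, and restriction along it is an equivalence
$\Rig[P(\M),\R]\simeq\SMon[\M,\R]$.
\end{theorem}

We record four standard consequences of the formula~\eqref{equ:conv}.
\begin{enumerate}[(C1)]
\item By the Yoneda lemma, the object of maps $T_1*\dots*T_n\to T$ is the
object of $\V$-natural families
\[
\theta\co T_1m_1\otimes\dots\otimes T_nm_n\to T(m_1\oplus\dots\oplus m_n)\,.
\]
Substitution of such maps into one another is componentwise. Precomposing
$\theta\co T_{\sigma1}*\dots*T_{\sigma n}\to T$ with the symmetry gives the
family $T(\sigma_\M)\,\theta\,\sigma_\R$. Here
$\sigma_\M\co\bigoplus_i m_i\to\bigoplus_i m_{\sigma i}$ is the symmetry of
$\M$, and $\sigma_\R$ is that of $\R$.
\item A homomorphism $H\co\R\to\R'$ preserves all the operations occurring
in~\eqref{equ:conv}. Postcomposition is thus a homomorphism $P(\M,H)$, and
$P(\M,-)$ is a 2-functor on $\Rig$.
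\item By the Yoneda lemma, $r\boxtimes m\defeq\M[-,m]\cdot r$ defines a
morphism $\R\otimes\M\to P(\M,\R)$ of $\SMon$. The canonical isomorphism
$P(\M,H)(r\boxtimes m)\iso Hr\boxtimes m$ is monoidal, and natural in $H$.
\item By the Fubini theorem, $P(\M,P(\N))\iso P(\N\otimes\M)$ as rigs, and
$\yon(-)\boxtimes(-)$ corresponds to the Yoneda embedding of $\N\otimes\M$.
\end{enumerate}
The first assertion of Theorem~\ref{thm:day} is usually stated for $\R=\V$, and
the proof for general $\R$ is the same. Our main theorem needs it only when
$\R\simeq P(\N)$, where (C4) reduces it to the usual case.

The next lemma rests on a familiar fact~\cite[Section~A1.2]{Johnstone}: a
functor of two variables that preserves reflexive coequalizers in each variable
preserves them jointly.

\begin{lemma}\label{thm:coeq}
The category $\Rig[\R,\R']$ has reflexive coequalizers, and they are computed
pointwise.
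\end{lemma}

\begin{proof}
Let $q\co H_0\to H$ be the pointwise coequalizer of a reflexive pair
$H_1\rightrightarrows H_0$. The $\V$-functor $H$ is cocontinuous, as a colimit
of cocontinuous ones. By the fact just recalled, $q\otimes q$ is the
coequalizer of $H_1r\otimes H_1s\rightrightarrows H_0r\otimes H_0s$. So the
monoidal constraints of $H_1$ and $H_0$ induce an isomorphism
$Hr\otimes Hs\iso H(r\otimes s)$, and likewise $e\iso He$. Tensor products of
components of $q$ are epimorphisms. Hence $H$ inherits the coherence axioms
from $H_0$, and a transformation out of $H$ is monoidal if its composite with
$q$ is.
\end{proof}

\subsection{Operads and bimodules}
For a set $X$, let $S(X)$ be the free symmetric strict monoidal $\V$-category
on $X$, whose objects are the lists $\bar x=(x_1,\dots,x_n)$. We put
$\V[X]\defeq P(S(X))$. By Theorem~\ref{thm:day}, restriction to the generators
$\yon(x)$, for $x\in X$, is an equivalence
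\begin{equation}\label{equ:free}
\Rig[\V[X],\R]\simeq\R^X\,.
\end{equation}
The homomorphism corresponding to a family $T\in\R^X$ sends $N$ to
\[
N\circ T\defeq\int^{\bar x\in S(X)}N(\bar x)\cdot T^{\bar x}\,,
\qquad\text{where } T^{\bar x}\defeq T_{x_1}\otimes\dots\otimes T_{x_n}\,.
\]
For a homomorphism $H\co\R\to\R'$, the equivalence~\eqref{equ:free} gives an
isomorphism
\begin{equation}\label{equ:base}
H(N\circ T)\iso N\circ H(T)\,,
\end{equation}
which is monoidal in $N$ and natural in $N$, $T$ and $H$. By
\eqref{equ:free} and Lemma~\ref{thm:coeq}, the functor $N\circ(-)$ preserves
reflexive coequalizers.

A \emph{symmetric sequence} $F\co X\to Y$ is a family $F\in\V[X]^Y$, and we
write $F[\bar x;y]$ for $F_y(\bar x)$. Composition of symmetric sequences is
transported from $\Rig$ along~\eqref{equ:free}. Thus $(G\circ F)_z=G_z\circ F$,
and the associativity constraint, which we leave implicit, is an instance
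of~\eqref{equ:base}. An \emph{operad} with set of sorts $X$ is a symmetric
sequence $A\co X\to X$ with a monoid structure $(\mu,\eta)$ for composition.
This amounts to the usual data: objects of operations $A[\bar x;x]$, with
identities, composition maps and actions of permutations.

An \emph{$A$-algebra} in $\R$ is a family $T\in\R^X$ with an associative and
unital action $\lambda\co A\circ T\to T$. Equivalently, the action is a family
of maps $A[\bar x;x]\to\R[T^{\bar x},T_x]$ respecting identities, composition
and permutations. The second form makes sense for any $\R\in\SMon$, and shows
that the category of algebras $\Alg_\R(A)$ is 2-functorial in $\R$. We write
$H(T)$ for the image of an algebra $T$ under $H$.

Let $A$ and $B$ be operads with sets of sorts $X$ and $Y$. A \emph{bimodule}
$F\co A\to B$ is a symmetric sequence $F\co X\to Y$ with commuting actions
$\lambda\co B\circ F\to F$ and $\rho\co F\circ A\to F$. Bimodules and the maps
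preserving both actions form the category $\Opd[A,B]$. The composite of $F$
with $G\co B\to C$ is the reflexive coequalizer
\begin{equation}\label{equ:comp}
\xymatrix@C=1.2cm{
G\circ B\circ F\ar@<0.7ex>[r]^-{\rho\circ F}\ar@<-0.7ex>[r]_-{G\circ\lambda}
& G\circ F\ar[r]^-{q} & G\circ_BF\,.}
\end{equation}
As composition preserves reflexive coequalizers in each variable, $G\circ_BF$
has unique actions of $C$ and $A$ for which $q$ is a bimodule map. The identity
$1_A$ is $A$ acting on itself. This is the bicategory $\Opd$ of
\cite[Section~4.4]{GJ}.

\section{The rig of right modules}\label{sec:mod}

This section shows that the right modules over an operad form the rig freely
generated by an algebra, and that this rig is a presheaf category.

\subsection{Bimodules as algebras}
Let $A$ be an operad with set of sorts $X$. By~\eqref{equ:free}, $(-)\circ A$
is a monad on $\V[X]$ in the 2-category $\Rig$. We write $\Mod(A)$ for the
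$\V$-category of its algebras $\rho\co N\circ A\to N$, which are the
\emph{right $A$-modules}, and $U\co\Mod(A)\to\V[X]$ for the forgetful functor.
The monad is cocontinuous, so $U$ creates colimits. It is strong symmetric
monoidal, with monoidal unit and multiplication, so the symmetric monoidal
structure lifts along $U$, by means of the actions
\[
(N\otimes N')\circ A\iso(N\circ A)\otimes(N'\circ A)
\xrightarrow{\rho\otimes\rho'}N\otimes N'\,,\qquad e\circ A\iso e\,.
\]
Thus $\Mod(A)$ is a rig, $U$ is a conservative homomorphism, and
$\rho\co U(-)\circ A\to U$ is a 2-cell of $\Rig$.

Let $F\in\Mod(A)^Y$ and $N\in\V[Y]$. By the naturality of~\eqref{equ:base} with
respect to the 2-cell $\rho$, the object $N\circ F$ computed in $\Mod(A)$ is
the one computed in $\V[X]$, with the action $N\circ\rho$. So a $B$-algebra
structure on $F$ is exactly a left $B$-action commuting with the right
$A$-action, and we have
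\begin{equation}\label{equ:bimalg}
\Opd[A,B]=\Alg_{\Mod(A)}(B)\,.
\end{equation}
In particular, $1_A$ is an $A$-algebra in $\Mod(A)$, and $N\circ1_A$ is the
free module on $N\in\V[X]$. The next proposition says that this algebra is
universal.

\begin{proposition}\label{thm:univ}
Let $B$ be an operad.
\begin{enumerate}[(i)]
\item For every rig $\R$, the functor $\Rig[\Mod(B),\R]\to\Alg_\R(B)$ sending
$H$ to $H(1_B)$ is an equivalence.
\item It has a quasi-inverse $T\mapsto T_!$ such that $G\circ_BF=F_!(G)$,
functorially in the bimodules $F\co A\to B$ and $G\co B\to C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a $B$-algebra $T$ in $\R$, we use Lemma~\ref{thm:coeq} to define $T_!$ as
the coequalizer in $\Rig[\Mod(B),\R]$
\begin{equation}\label{equ:shriek}
\xymatrix@C=1.5cm{
U(-)\circ B\circ T\ar@<0.7ex>[r]^-{\rho\circ T}
\ar@<-0.7ex>[r]_-{U(-)\circ\lambda}
& U(-)\circ T\ar[r]^-{q} & T_!\,.}
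\end{equation}
The unit of $B$ provides the common section. If we take $T=F$ and evaluate at
the $C$-algebra $G$, we obtain~\eqref{equ:comp}. Since $q$ is a 2-cell of
$\Rig$, its value at $G$ is a map of $C$-algebras in $\Mod(A)$, that is, a
bimodule map. Hence $F_!(G)=G\circ_BF$ as bimodules.

It remains to show that $T\mapsto T_!$ is a quasi-inverse. Evaluating
\eqref{equ:shriek} at $1_B$ presents the algebra $T_!(1_B)$ as the coequalizer
of $B\circ B\circ T\rightrightarrows B\circ T$. This is the canonical
presentation of $T$ by free algebras, so $T_!(1_B)\iso T$, naturally in $T$.

For $T=1_B$, the value of the pair in~\eqref{equ:shriek} at a module $N$ is the
canonical presentation of $N$ by free modules. Its coequalizer is the action
$\rho$, which is monoidal in $N$, so $(1_B)_!$ is isomorphic to the identity in
$\Rig$. Finally, a homomorphism $H$ preserves coequalizers and,
by~\eqref{equ:base}, takes the pair defining $T_!$ to the pair defining
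$H(T)_!$. Therefore $H\iso H\,(1_B)_!\iso H(1_B)_!$, naturally in $H$.
\end{proof}

\subsection{The monoidal envelope}

\begin{definition}
The \emph{monoidal envelope} $\Env(A)$ of an operad $A$ is the small
$\V$-category whose objects are the lists of sorts of $A$, with
\[
\Env(A)[\bar w,\bar x]\defeq
\Mod(A)\bigl[(1_A)^{\bar w},(1_A)^{\bar x}\bigr]\,.
\]
\end{definition}

Concatenation of lists and the tensor product of module maps make $\Env(A)$
symmetric strict monoidal, and $\bar x\mapsto(1_A)^{\bar x}$ is a fully
faithful morphism $J\co\Env(A)\to\Mod(A)$ of $\SMon$. The one-element lists
therefore form an $A$-algebra $u_A$ in $\Env(A)$ with $J(u_A)=1_A$. Since
$J\bar x\iso\yon(\bar x)\circ1_A$ is the free module on a representable, we have
\begin{equation}\label{equ:yoneda}
\Mod(A)[J\bar x,N]\iso N(\bar x)\,.
\end{equation}

\begin{proposition}\label{thm:env}
The homomorphism $J_c\co P(\Env(A))\to\Mod(A)$ extending $J$ is an equivalence
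of rigs. Consequently, for every rig $\R$, evaluation at $u_A$ is an
equivalence $\SMon[\Env(A),\R]\simeq\Alg_\R(A)$.
\end{proposition}

\begin{proof}
We argue as in \cite[Theorem~5.26]{Kelly}. The right adjoint of $J_c$ sends $N$
to $\Mod(A)[J-,N]$. By~\eqref{equ:yoneda} it is cocontinuous and conservative,
because $U$ is. The unit of the adjunction is invertible at representables, as
$J$ is fully faithful, and hence everywhere, by cocontinuity. The counit is
then invertible by a triangle identity and conservativity. A homomorphism which
is an equivalence of $\V$-categories is an equivalence in $\Rig$, so the first
claim holds. The second follows from it by Theorem~\ref{thm:day} and
Proposition~\ref{thm:univ}.
\end{proof}

\section{Cartesian closure}\label{sec:cc}

We first describe products in $\Opd$ and the modules over them. We then
describe algebras in a convolution rig, and combine the two descriptions.

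\subsection{Products}
Let $\top$ be the operad with no sorts. For operads $A$ and $B$, let
$A\sqcap B$ be their disjoint union: its set of sorts is the disjoint union of
theirs, it has the operations of $A$ and of $B$, and all its other objects of
operations are initial. Then $\Alg_\R(\top)$ is the terminal category, and
\begin{equation}\label{equ:prod}
\Alg_\R(A\sqcap B)=\Alg_\R(A)\times\Alg_\R(B)\,.
\end{equation}
We define the bimodules $\pi_1\co A\sqcap B\to A$ and $\pi_2\co A\sqcap B\to B$
by $1_{A\sqcap B}=(\pi_1,\pi_2)$.

\begin{proposition}\label{thm:prod}
In $\Opd$, the operad $\top$ is terminal and $(\pi_1,\pi_2)$ is a product.
\end{proposition}

\begin{proof}
The first claim follows from~\eqref{equ:bimalg}. By Proposition~\ref{thm:univ},
composition with $\pi_1$ and $\pi_2$ sends $F\co C\to A\sqcap B$ to
$F_!(\pi_1,\pi_2)=F_!(1_{A\sqcap B})\iso F$. This functor is thus isomorphic to
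the identification~\eqref{equ:prod} for $\R=\Mod(C)$.
\end{proof}

Now fix $B$ and put $\M\defeq\Env(B)$. By (C3) and~\eqref{equ:prod}, an
$A$-algebra $T$ in a rig $\R$ determines an $(A\sqcap B)$-algebra
\[
\langle T\rangle\defeq(T\boxtimes0,\;e\boxtimes u_B)
\]
in $P(\M,\R)$. In particular, we obtain a homomorphism
\[
K_A\defeq\langle1_A\rangle_!\co\Mod(A\sqcap B)\to P(\M,\Mod(A))\,.
\]

\begin{proposition}\label{thm:curry}\hfill
\begin{enumerate}[(i)]
\item For every operad $A$, the homomorphism $K_A$ is an equivalence of rigs.
\item For every bimodule $F\co A\to D$, the square
\[
\xymatrix@C=2cm{
\Mod(D\sqcap B)\ar[r]^{(F\sqcap B)_!}\ar[d]_{K_D}
& \Mod(A\sqcap B)\ar[d]^{K_A}\\
P(\M,\Mod(D))\ar[r]_{P(\M,F_!)} & P(\M,\Mod(A))}
\]
commutes up to an invertible 2-cell of $\Rig$, natural in $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), put $\N\defeq\Env(A)$. For every rig $\R$, we have equivalences
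\begin{align*}
\Rig[P(\M,\Mod(A)),\R]
&\simeq\Rig[P(\N\otimes\M),\R] && \text{by Proposition~\ref{thm:env} and (C4),}\\
&\simeq\SMon[\N\otimes\M,\R] && \text{by Theorem~\ref{thm:day},}\\
&\simeq\SMon[\N,\R]\times\SMon[\M,\R] \\
&\simeq\Alg_\R(A)\times\Alg_\R(B) && \text{by Proposition~\ref{thm:env}.}
\end{align*}
The third sends $G$ to $(G(-,0),G(0,-))$. Its quasi-inverse sends $(G_1,G_2)$
to $(n,m)\mapsto G_1n\otimes G_2m$, which is a morphism of $\SMon$ because $\R$
is symmetric. The required monoidal isomorphisms are the constraints
$G(n,0)\otimes G(0,m)\iso G(n,m)$ and $e\iso G_i0$. Up to natural isomorphism,
the composite of the four equivalences sends $H$ to
$H\langle1_A\rangle\iso HK_A(1_{A\sqcap B})$. By Proposition~\ref{thm:univ},
the functor $\Rig[K_A,\R]$ is therefore an equivalence for every $\R$, and so
$K_A$ is an equivalence.

For (ii), it suffices by Proposition~\ref{thm:univ} to show that both composites
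send $1_{D\sqcap B}$ to $\langle F\rangle$, up to isomorphisms natural in $F$.
For the lower composite, (C3) gives
\[
P(\M,F_!)\langle1_D\rangle\iso\langle F_!(1_D)\rangle\iso\langle F\rangle\,.
\]
For the upper one, note that $K_A(\pi_1)\iso1_A\boxtimes0$ and
$K_A(\pi_2)\iso e\boxtimes u_B$ by the definition of $K_A$. So the
homomorphisms $K_A\,(\pi_1)_!$ and $(-)\boxtimes0$ have isomorphic values at
$1_A$, and hence are isomorphic. Since $F\sqcap B=((\pi_1)_!(F),\pi_2)$, we get
\[
K_A(F\sqcap B)\iso(F\boxtimes0,\;e\boxtimes u_B)=\langle F\rangle\,.\qedhere
\]
\end{proof}

\subsection{Hadamard products}
In this subsection, $\M$ is any small symmetric strict monoidal $\V$-category.
We describe maps in $\V$ by means of variables, with $f,f_i,g$ ranging over
hom-objects of $\M$ and $p,p_i$ over objects of operations. In every equation,
each variable occurs exactly once on each side. The equation thus stands for an
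equality of two maps out of the tensor product of the corresponding objects,
the factors being reordered by the symmetry of $\V$. No diagonal is used, and
the calculations are valid for every $\V$.

\begin{definition}\label{def:had}
Let $C$ be an operad with set of sorts $Z$. The \emph{Hadamard product}
$\M^\op\otimes C$ is the operad with set of sorts $\mathrm{Obj}(\M)\times Z$ and
\[
(\M^\op\otimes C)[(m_1,z_1),\dots,(m_n,z_n);(m,z)]\defeq
\M[m,m_1\oplus\dots\oplus m_n]\otimes C[z_1,\dots,z_n;z]\,.
\]
Its identities are $(1,1)$, permutations act by
$(f,p)\sigma\defeq(\sigma_\M f,p\sigma)$, and composition is
\[
(f,p)\circ\bigl((f_1,p_1),\dots,(f_n,p_n)\bigr)\defeq
\bigl((f_1\oplus\dots\oplus f_n)f,\;p\circ(p_1,\dots,p_n)\bigr)\,.
\]
\end{definition}

The operad axioms hold factor by factor, the first factor being the operad
underlying the symmetric monoidal $\V$-category $\M^\op$. The next lemma is the
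key step of the proof.

\begin{lemma}\label{thm:had}
There is an isomorphism of categories, 2-natural in the rig $\R$,
\[
\Phi\co\Alg_\R(\M^\op\otimes C)\to\Alg_{P(\M,\R)}(C)\,.
\]
\end{lemma}

\begin{proof}
By (C1), a $C$-algebra in $P(\M,\R)$ consists of objects $T(m,z)\in\R$ and maps
\[
f^*\co T(m',z)\to T(m,z)\,,\qquad
p_*\co T(m_1,z_1)\otimes\dots\otimes T(m_n,z_n)\to T(m_1\oplus\dots\oplus m_n,z)\,,
\]
for $f\in\M[m,m']$ and $p\in C[z_1,\dots,z_n;z]$, subject to the equations
\begin{gather}
1^*=1\,,\qquad f^*g^*=(gf)^*\,,\label{equ:a}\\
p_*\,(f_1^*\otimes\dots\otimes f_n^*)=(f_1\oplus\dots\oplus f_n)^*\,p_*\,,
\label{equ:b}\\
1_*=1\,,\qquad
p_*\,(p_{1*}\otimes\dots\otimes p_{n*})=(p\circ(p_1,\dots,p_n))_*\,,
\label{equ:c}\\
\sigma_\M^*\,(p\sigma)_*\,\sigma_\R=p_*\,.\label{equ:d}
\end{gather}
These say in turn that each $T(-,z)$ is a $\V$-functor, that $p_*$ is
$\V$-natural, that the action is unital and associative, and that it is
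equivariant.

Given an $(\M^\op\otimes C)$-algebra $T$ in $\R$, let $f^*$ be the action of
$(f,1)$ and $p_*$ the action of $(1,p)$. In $\M^\op\otimes C$ we have
\begin{equation}\label{equ:factor}
(f,p)=(f,1)\circ(1,p)\,.
\end{equation}
Equations \eqref{equ:a}--\eqref{equ:d} follow from this, the unit law, and the
identities
\begin{align*}
(f,1)\circ(g,1)&=(gf,1)\,, &
(1,p)\circ((f_i,1))_i&=(\textstyle\bigoplus_if_i,\,p)\,,\\
(1,p)\circ((1,p_i))_i&=(1,\,p\circ(p_i)_i)\,, &
(1,p)\sigma&=(\sigma_\M,p\sigma)\,.
\end{align*}
This defines $\Phi(T)$. Conversely, given data satisfying
\eqref{equ:a}--\eqref{equ:d}, let $(f,p)$ act as $f^*p_*$. This action is
unital by \eqref{equ:a} and~\eqref{equ:c}. It is associative since, by
\eqref{equ:a}--\eqref{equ:c},
\[
\textstyle
f^*p_*\,\bigl(\bigotimes_if_i^*p_{i*}\bigr)
=f^*\,\bigl(\bigoplus_if_i\bigr)^*\,p_*\,\bigl(\bigotimes_ip_{i*}\bigr)
=\bigl((\bigoplus_if_i)f\bigr)^*\,(p\circ(p_i)_i)_*\,.
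\]
It is equivariant since, by \eqref{equ:a} and~\eqref{equ:d},
\[
(\sigma_\M f)^*\,(p\sigma)_*\,\sigma_\R
=f^*\,\sigma_\M^*\,(p\sigma)_*\,\sigma_\R=f^*p_*\,.
\]
The two constructions are mutually inverse by~\eqref{equ:factor} and the unit
laws. On either side, a morphism is a family of maps $T(m,z)\to T'(m,z)$
commuting with all $f^*$ and $p_*$. Hence $\Phi$ is an isomorphism of
categories.

On either side, a homomorphism $H$ acts by applying $H$ to the objects $T(m,z)$
and to the maps $f^*$ and $p_*$, the latter preceded by the monoidal constraint
of $H$. A 2-cell acts by its components at the objects $T(m,z)$. So $\Phi$ is
2-natural.
\end{proof}

\subsection{Exponentials}
It only remains to put Proposition~\ref{thm:curry} and Lemma~\ref{thm:had}
together.

\begin{theorem}\label{thm:main}
For every complete and cocomplete symmetric monoidal closed category $\V$,
operads, bimodules and bimodule maps form a cartesian closed bicategory $\Opd$,
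in which
\[
C^B=\Env(B)^\op\otimes C\,.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{thm:prod} provides the terminal object and the products. Put
$\M\defeq\Env(B)$ and $D\defeq\M^\op\otimes C$. By \eqref{equ:bimalg},
Lemma~\ref{thm:had} and part (i) of Proposition~\ref{thm:curry}, for every
operad $A$ we have equivalences
\[
\xymatrix@C=1.2cm{
\Opd[A,D]\ar[r]^-{\Phi} & \Alg_{P(\M,\Mod(A))}(C)
& \Opd[A\sqcap B,C]\,.\ar[l]_-{K_A}}
\]
Taking $A=D$, we choose a bimodule $\ev\co D\sqcap B\to C$ and an isomorphism
$K_D(\ev)\iso\Phi(1_D)$. Then, naturally in $F\co A\to D$, we have
\begin{align*}
K_A\bigl(\ev\circ_{D\sqcap B}(F\sqcap B)\bigr)
&=K_A\,(F\sqcap B)_!\,(\ev) && \text{by Proposition~\ref{thm:univ},}\\
&\iso P(\M,F_!)\,K_D(\ev) && \text{by part (ii) of Proposition~\ref{thm:curry},}\\
&\iso P(\M,F_!)\,\Phi(1_D) && \text{by the choice of $\ev$,}\\
&=\Phi\bigl(F_!(1_D)\bigr) && \text{by the 2-naturality of $\Phi$,}\\
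&\iso\Phi(F) && \text{by Proposition~\ref{thm:univ}.}
\end{align*}
As $K_A$ and $\Phi$ are equivalences, so is the functor~\eqref{equ:ccb}.
\end{proof}

\begin{remark}\label{thm:explicit}
The structure is entirely explicit. For $\bar w=(w_1,\dots,w_k)$ and
$\bar y=(y_1,\dots,y_l)$, expanding~\eqref{equ:yoneda} gives the usual formula
\[
\Env(B)[\bar w,\bar y]\iso B^{\bar y}(\bar w)\iso
\bigsqcup_{\phi\co\{1,\dots,k\}\to\{1,\dots,l\}}\;
\bigotimes_{j=1}^{l}B[(w_i)_{\phi(i)=j};y_j]\,.
\]
The equivalence $K_A$ sends $J(\bar x\oplus\bar y)$ to
$J\bar x\boxtimes\bar y$. Mapping out of these two objects shows that
$K_A(N)(\bar y)(\bar x)\iso N(\bar x\oplus\bar y)$, so $K_A$ is currying. In
particular, $\ev[\bar d\oplus\bar y;z]\iso C^B[\bar d;(\bar y,z)]$ for every
list $\bar d$ of sorts of $C^B$.
\end{remark}

The other main theorem of~\cite{GJ} is now a special case. The objects of
$\CatSym$ are the small $\V$-categories. Its morphisms $\X\to\Y$ are the
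$\V$-functors $\Y\to P(S(\X))$, where $S(\X)$ is the free symmetric monoidal
$\V$-category on $\X$, and they are composed as the corresponding homomorphisms
$P(S(\Y))\to P(S(\X))$.

\begin{corollary}[{\cite{FGHW}, \cite[Theorem~3.4.2]{GJ}}]
Categorical symmetric sequences form a cartesian closed bicategory, in which
$\Y^\X=S(\X)^\op\otimes\Y$.
\end{corollary}

\begin{proof}
Regard $\X$ as an operad with only unary operations. Its algebras in $\R$ are
the $\V$-functors $\X\to\R$, so $\Mod(\X)\simeq P(S(\X))$ by
Theorem~\ref{thm:day} and Proposition~\ref{thm:univ}. That proposition also
gives $(G\circ_BF)_!\iso F_!\,G_!$, naturally in $F$ and $G$, since both sides
send $1_C$ to $F_!(G)$. So $\CatSym$ has, up to equivalence, the same
hom-categories and composition functors as the full sub-bicategory of $\Opd$ on
the unary operads. By Section~\ref{sec:ccb} it suffices to consider the latter.
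It contains $\top$ and is closed under products, and by
Definition~\ref{def:had} the operad $C^B$ is unary whenever $C$ is. Finally,
when $B=\X$ only bijections $\phi$ contribute in Remark~\ref{thm:explicit}, so
$\Env(\X)\iso S(\X)$.
\end{proof}

\end{document}
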